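\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\title{A Short Proof of Dvorsky's Counterexample to the\\Generalized Vanishing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dvorsky's theorem that
\[
P=(t+c)(ad+bt), \qquad Q=c, \qquad
\Lambda=\partial_t(\partial_a\partial_d-\partial_b\partial_c)
\]
satisfy
\[
\Lambda^m(P^m)=0, \qquad \Lambda^m(QP^m)\neq 0 \qquad (m\geq 1).
\]
Both assertions are read off from one identity, obtained from the product rule, which trades the operator $\partial_a\partial_d-\partial_b\partial_c$ for the Euler operator $t\partial_t$. No binomial sums occur. The same calculation gives a quartic counterexample to the Generalized Vanishing Conjecture in four variables.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

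Let $f,g\in\mathbb{C}[x_1,\ldots,x_n]$ and $\Lambda\in\mathbb{C}[\partial_1,\ldots,\partial_n]$. Zhao's Generalized Vanishing Conjecture \cite{Zhao,EssenWillemsZhao} is the implication
\[
\Lambda^m(f^m)=0 \ \text{ for all } m\geq 1
\qquad\Longrightarrow\qquad
\Lambda^m(gf^m)=0 \ \text{ for all large } m.
\]
Dvorsky \cite[Theorem 1.1]{Dvorsky} refuted it for $n=5$ with the example displayed in the abstract. We give a simpler proof of his theorem, including his exact formulas.

The polynomial $P$ is the homogenization of
\[
F=(1+c)(ad+b),
\]
with which Long \cite{Long} had disproved the Mathieu conjecture for $\mathrm{SU}(2)$. Both authors obtain the vanishing from a cancellation in an alternating binomial sum. Long reaches this sum through a beta integral. Dvorsky expands $(ad+bt)^m$ and the $m$-th power of the Cayley operator
\[
\Delta=\partial_a\partial_d-\partial_b\partial_c,
\]
determines which pairs of terms contribute, evaluates their higher derivatives and sums the results. For $QP^m$ he makes a second calculation, involving an incomplete binomial sum.

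We apply $\Delta$ only once and then use induction. The model is the classical Cayley identity
\[
\Delta\bigl((ad-bc)^m\bigr)=m(m+1)(ad-bc)^{m-1};
\]
see \cite{CSS} for identities of this kind and their relation to Bernstein--Sato polynomials. Its analogue here is
\[
\Delta\bigl((t+c)^r(ad+bt)^m\bigr)
=m\,(m-t\partial_t)\bigl((t+c)^r(ad+bt)^{m-1}\bigr).
\]
The factor $m-t\partial_t$ deletes the terms of degree $m$ in $t$ and merely rescales the others. After $m$ steps, the powers $t,\ldots,t^m$ have all been deleted from $(t+c)^r$. For $r=m$ nothing involving $t$ is left, while for $r=m+1$ the leading term remains. This accounts for both halves of the theorem.

Section 1 contains the complete proof, which uses no outside result. The example, the notation $A,B$ and the decomposition $Q=A-t$ are taken from \cite{Dvorsky}; the new ingredient is the identity above. Section 2 uses the same calculation to remove one variable.

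\section{The counterexample}

Write $P=AB$, where
\[
A=t+c, \qquad B=ad+bt,
\]
and introduce the derivations
\[
\theta=t\partial_t, \qquad D=a\partial_a-t\partial_c+\theta.
\]
Then $DA=0$ and $DB=B$.

Let $m\geq 1$ and $r\geq 0$, and put $H=A^rB^{m-1}$, so that $DH=(m-1)H$. Since $\partial_d(A^rB^m)=maH$ and $\partial_b(A^rB^m)=mtH$, we have
\begin{equation}\label{step}
\Delta(A^rB^m)=m(1+a\partial_a-t\partial_c)H=m(1+D-\theta)H=m(m-\theta)H.
\end{equation}
As $\Delta$ commutes with $\theta$, induction on $m$ gives
\begin{equation}\label{iterate}
\Delta^m(A^rB^m)=m!\,(1-\theta)(2-\theta)\cdots(m-\theta)\,A^r.
\end{equation}
Now $\theta t^k=kt^k$, so $(1-\theta)\cdots(m-\theta)$ multiplies a term of degree $k$ in $t$ by
\begin{equation}\label{eigen}
(1-k)(2-k)\cdots(m-k)=
\begin{cases}
m! & \text{if } k=0,\\
0 & \text{if } 1\leq k\leq m,\\
(-1)^m\,m! & \text{if } k=m+1.
\end{cases}
\end{equation}

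\subsection{Pure powers}

Take $r=m$ in \eqref{iterate}. By \eqref{eigen}, only the first term of $A^m=c^m+\cdots+t^m$ is retained, so
\begin{equation}\label{pure}
\Delta^m(P^m)=(m!)^2c^m.
\end{equation}
Applying $\partial_t^m$ gives $\Lambda^m(P^m)=0$.

\subsection{Mixed powers}

Take $r=m+1$. This time the first and last terms of $A^{m+1}=c^{m+1}+\cdots+t^{m+1}$ are retained, so
\begin{equation}\label{next}
\Delta^m(AP^m)=(m!)^2\bigl(c^{m+1}+(-1)^mt^{m+1}\bigr).
\end{equation}
We have $Q=A-t$, and $\Delta$ commutes with multiplication by $t$. Subtracting $t$ times \eqref{pure} from \eqref{next} and applying $\partial_t^m$, we get
\[
\Lambda^m(QP^m)=(m!)^2\,\partial_t^m\bigl(c^{m+1}-tc^m+(-1)^mt^{m+1}\bigr).
\]
The right-hand side has the value stated below, and the proof is complete.

\medskip
\noindent\textbf{Theorem 1.1} (Dvorsky). \textit{For $P=(t+c)(ad+bt)$, $Q=c$ and $\Lambda=\partial_t(\partial_a\partial_d-\partial_b\partial_c)$, and for all $m\geq 1$,}
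\[
\Lambda^m(P^m)=0, \qquad
\Lambda^m(QP^m)=
\begin{cases}
-c-2t & \textit{if } m=1,\\
(-1)^m(m!)^2(m+1)!\,t & \textit{if } m\geq 2.
\end{cases}
\]
\textit{In particular, $\Lambda^m(QP^m)$ is never zero, and the Generalized Vanishing Conjecture does not hold in five variables.}
\medskip

The same identities hold in any polynomial ring with further variables, which covers all $n\geq 5$.

\section{A four-variable counterexample}

In the calculation \eqref{step}, the derivative $\partial_b$ serves only to produce a factor $t$. When $r=0$, we can let $\partial_c$ do this instead, by substituting $A$ for $b$. In $\mathbb{C}[a,c,d,t]$, put
\[
N=ad+tA=ad+tc+t^2, \qquad \Delta_0=\partial_a\partial_d-\partial_c^2.
\]
Then $\partial_dN=a$, $\partial_cN=t$ and $DN=N$. Hence, for $s\geq 1$,
\[
\Delta_0(N^s)=s(1+a\partial_a-t\partial_c)N^{s-1}=s(s-\theta)N^{s-1}.
\]
Since $\Delta_0$ commutes with $\theta$, it follows that for $1\leq m\leq s$,
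\begin{equation}\label{four}
\Delta_0^m(N^s)=\frac{s!}{(s-m)!}\,(s-m+1-\theta)\cdots(s-\theta)\,N^{s-m}.
\end{equation}

If $s=2m$, then $N^{s-m}$ has degree $2m$ in $t$, and the factor $s-\theta$ deletes its leading term. So $\partial_t^{2m}$ annihilates \eqref{four}. If $s=2m+2$, the leading term of $N^{s-m}$ is $t^{2m+4}$, and no factor deletes it, because $2m+4>s$. So \eqref{four} has degree $2m+4$ in $t$, and $\partial_t^{2m}$ does not annihilate it. This gives a counterexample in which the multiplier $g$ is $f$ itself.

\medskip
\noindent\textbf{Theorem 2.1.} \textit{For}
\[
P_0=(ad+tc+t^2)^2, \qquad \Lambda_0=\partial_t^2(\partial_a\partial_d-\partial_c^2),
\]
\textit{and for all $m\geq 1$,}
\[
\Lambda_0^m(P_0^m)=0, \qquad \Lambda_0^m(P_0^{m+1})\neq 0.
\]

\section{Remarks}

Dimensions 3 and 4 were left open in \cite{Dvorsky}. Van Rijn has given a counterexample in three variables and announced a proof of the conjecture in two. We know this work only through the account in \cite{MathWorld}. His operator is the sixth power of a Laplacian, and his polynomial has degree 12. The failure of the conjecture in dimension 4 is therefore already known. The interest of Theorem 2.1, whose example we have not seen elsewhere, is that the degree and the order are both 4 and the verification takes a few lines.

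The method does not reach three variables by the obvious route. Replace $ad$ by $x^2$ in $N$, and $\partial_a\partial_d$ by $\frac14\partial_x^2$ in $\Delta_0$. With $\frac12x\partial_x$ in place of $a\partial_a$ in $D$, the calculation of Section 2 gives
\[
\bigl(\tfrac14\partial_x^2-\partial_c^2\bigr)(x^2+tA)^s
=s\bigl(s-\tfrac12-\theta\bigr)(x^2+tA)^{s-1}.
\]
The eigenvalues of $\theta$ on polynomials are integers, so no term is deleted. This agrees with de Bondt's theorem \cite{deBondt} that the conjecture is true for operators which are products of linear forms in the partial derivatives, as $\partial_t^2(\frac14\partial_x^2-\partial_c^2)$ is.

\end{document}
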